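\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Implementability in the Principal-Agent Problem:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Babichenko, Talgam-Cohen, Xu and Zabarnyi determined which actions, expected transfers and utility profiles a regulator can bring about by choosing what a principal observes about an agent's action. Their answer is a pair of thresholds on the utilities, proved once for a risk-neutral agent and again, at greater length, for a risk-averse agent. We give one short proof of both statements, including the fact that two signals suffice. Instead of solving the principal's optimization problem, we read off from a single incentive constraint that any contract supporting more than minimal effort pays at least as much as the intended contract \emph{after every signal}. The argument extends to all concave utilities and gives a unique equilibrium outcome whenever the principal is strictly above her threshold. A few more lines recover the characterization without limited liability.
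\end{abstract}

\section{Introduction}
\paragraph{The principal-agent problem.}
A principal earns income from work whose cost falls on an agent. She cannot see which action he takes, so she offers a \emph{contract} that ties his pay to a signal of that action. The quality of the signal determines how much it costs her to obtain each action, and hence which action is taken and how the gains are shared. See~\cite{holmstrom,gh} for the classical theory and~\cite{survey} for a computational survey.

\subsection{Designing the Information}
Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{btxz} let a \emph{regulator} choose the signal before the contract is written. Two guarantees are beyond the regulator's reach: the agent may decline to work, and the principal may ignore the signal and offer a flat wage. The main result of~\cite{btxz} (Theorems~3.1 and~4.1 there) is that every feasible utility profile respecting these guarantees arises in equilibrium under some binary signal.

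Most of the work in~\cite{btxz} concerns the risk-averse agent. There the regulator must sometimes make the principal expose the agent to a prescribed amount of risk, although both would gain from removing it. This is established by working out the principal's optimal contract.

\begin{question*}
Can one see that the intended contract is optimal, for both risk attitudes at once, without solving the principal's problem?
\end{question*}

\subsection{Our Results}
We answer this question with a self-contained proof of the full characterization (Theorem~\ref{thm:main}). The signal is a test. The target action passes with probability $q$, and every other non-default action passes with the same smaller probability $p$. A bonus $z$ for passing leaves the agent indifferent between the target and minimal effort. No contract supporting the target can pay less than $z$ after a pass, and limited liability prevents paying less than $0$ after a failure. So the principal has no way to save money.

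The values of $p$, $q$ and $z$ are those of~\cite{btxz}, as is the idea of eliminating an action by pooling it with a cheaper one. The incentive constraint we use is the textbook one, and its linear form ends their risk-neutral proof. Our contribution is the verification: written in units of utility, this constraint compares contracts signal by signal, and such a comparison is unaffected by risk aversion. One argument, about as long as their risk-neutral proof, then covers both theorems. The following parts of their risk-averse proof are dropped, with nothing put in their place:
\begin{itemize}
\item the computation showing that the incentive constraint implies participation;
\item the two perturbation arguments, which show that an optimal contract pays nothing after a failure and that its incentive constraint binds, and the solution of the resulting equation;
\item the study of $v(z)/z$, for the agent's utility function $v$, through its monotonicity, the derivative $v'_+(0)$ and L'H\^opital's rule, and the proof by contradiction that $q\le 1$. We look for $z$ only above the expected transfer, where $q\le1$ is automatic.
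\end{itemize}
Nor do we distinguish cases according to which of the principal's two fallback options is better. The only tools are Jensen's inequality and the intermediate value theorem. The separate results of~\cite{btxz} on constrained information structures are not treated here.

\subsection{Paper Organization}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main} contains the entire proof. Section~\ref{sec:ext} draws two further consequences. Sections~\ref{sec:related} and~\ref{sec:con} cover earlier work and remaining questions. Appendix~\ref{ap:noll} allows negative transfers.

\section{Model}\label{sec:model}
We work in the model of~\cite{btxz}, which has the following ingredients.
\begin{itemize}
\item The agent chooses an action in $[n]:=\{0,1,\ldots,n\}$. Action $i$ costs him $c_i$ and brings the principal an income $r_i\ge0$, where $0=c_0\le c_1\le\cdots\le c_n$. If several non-zero actions cost $c_1$, the label $1$ goes to one with the highest income.\footnote{This convention is explicit in the restatement in~\cite{lz}, and the characterization needs it. For a risk-neutral agent with $c=(0,1,1)$ and $r=(0,2,3)$, a flat wage secures the principal $2$, which exceeds $\max\{r_0,r_1-c_1\}=1$.}
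\item An \emph{information structure} $I$ assigns to each action $i\ge1$ a distribution $I_i$ over signals $1,\ldots,k$. The \emph{default} action $0$ is observed and unpaid.
\item A \emph{contract} $t=(t^1,\ldots,t^k)$ lists a transfer for each signal. \emph{Limited liability} requires $t^j\ge0$. A contract is \emph{flat} if all its entries are equal.
\item The agent values money by a concave, strictly increasing $v:\mathbb{R}_{\ge0}\to\mathbb{R}_{\ge0}$ with $v(0)=0$. He is \emph{risk-neutral} if $v(z)=z$, and \emph{risk-averse} if $v(z)/z\to0$ as $z\to\infty$. As is implicit in~\cite{btxz}, the costs lie in the range of $v$.
\end{itemize}
At an action $i\ge1$, the expected transfer is $t_i:=\E_{j\sim I_i}[t^j]$, and the utilities of the principal and the agent are
\[
u^P_i=r_i-t_i,\qquad u^A_i=\E_{j\sim I_i}[v(t^j)]-c_i .
\]
At action $0$ they are $r_0$ and $0$, and $t_0:=0$.

A contract $t$ \emph{supports} action $i$ if $i$ maximizes the agent's utility under $t$. The principal moves first, and the agent resolves ties in her favor. Thus the \emph{equilibria} under $I$ are the pairs $(t,i)$ that maximize $u^P_i$ among all pairs in which $t$ supports $i$.

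\paragraph{Implementability.}
A utility profile $(x,y)$ is \emph{implementable with action $a$} if some information structure has an equilibrium $(t,a)$ with $(u^P_a,u^A_a)=(x,y)$. In that case we also call the profile $(x,y)$, the action $a$ and the action-transfer pair $(a,t_a)$ \emph{implementable}.

\section{Risk-Neutral and Risk-Averse Agents}\label{sec:main}
Let $F_0:=\{(r_0,0)\}$, and for $a\ge1$ let
\[
F_a:=\begin{cases}
\{(r_a-s,\,y):\ s\ge0,\ y=s-c_a\}&\text{for a risk-neutral agent,}\\
\{(r_a-s,\,y):\ s\ge0,\ y\le v(s)-c_a\}&\text{for a risk-averse agent.}
\end{cases}
\]
By Jensen's inequality, every profile that can occur at action $a$ belongs to $F_a$. Put
\[
F:=\bigcup_{a\in[n]}F_a,\qquad w_a:=r_a-v^{-1}(c_a),\qquad L:=\max\{w_0,w_1\}.
\]
For a risk-neutral agent, $w_a$ is the welfare $r_a-c_a$. Since $v$ is strictly increasing,
\begin{equation}\label{eq:cap}
(x,y)\in F_a\text{ and }y\ge0\quad\Longrightarrow\quad x\le w_a,\text{ with equality only if }y=0.
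\end{equation}
Call an action $i$ \emph{cheap} if $c_i\le c_1$, and \emph{costly} otherwise. Then $L$ is the largest $w_i$ among the cheap actions.

\begin{theorem}[{\cite[Theorems 3.1 and 4.1]{btxz}}]\label{thm:main}
Let the agent be risk-neutral or risk-averse. A profile $(x,y)$ is implementable with action $a$ if and only if $(x,y)\in F_a$, $x\ge L$ and $y\ge0$. Two signals always suffice. In particular:
\begin{enumerate}
\item[(i)] a profile $(x,y)\in F$ is implementable if and only if $x\ge L$ and $y\ge0$;
\item[(ii)] a pair $(a,s)$ is implementable if and only if $v^{-1}(c_a)\le s\le r_a-L$;
\item[(iii)] an action $a$ is implementable if and only if $w_a\ge L$.
\end{enumerate}
\end{theorem}

A numerical instance already shows the whole argument.

\begin{example}
Let $v(z)=\sqrt z$, $c=(0,1,2,3)$ and $r=(0,5,30,100)$, so that $L=4$. To implement $(12,1)$ with action $2$, let that action pass a test with probability $1/2$, and let actions $1$ and $3$ pass with probability $1/3$. A bonus of $36$ for passing supports action $2$ and yields the profile $(30-18,\,3-2)=(12,1)$.

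The principal cannot do better. Cheap actions give her at most $4$. No contract supports action $3$, since action $1$ earns the same pay at a lower cost. A contract that pays $t^1$ after a pass and $t^2$ after a failure supports action $2$ only if $\frac16(\sqrt{t^1}-\sqrt{t^2})\ge1$, which forces $t^1\ge36$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Cheap actions.} Under any information structure, a supported action $i$ gives the agent at least the default utility $0$, so by~\eqref{eq:cap} it gives the principal at most $w_i$. If $i$ is cheap, the flat contract $v^{-1}(c_i)$ supports it and yields $(w_i,0)$. Hence \emph{the most the principal can get from a cheap action is exactly $L$}. This proves necessity.

For sufficiency, fix $(x,y)\in F_a$ with $x\ge L$ and $y\ge0$. If $a$ is cheap, then~\eqref{eq:cap} forces $(x,y)=(w_a,0)=(L,0)$. A constant signal implements this profile with $a$, because it lets no contract support a costly action. So let $a$ be costly, and put $s:=r_a-x$. Then $v(s)\ge c_a+y>0$, so $s>0$.

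\emph{The test.} Choose $z\ge s$ with
\begin{equation}\label{eq:z}
\frac{s}{z}\,v(z)=c_a+y .
\end{equation}
For a risk-neutral agent, take $z=s$. For a risk-averse agent, $z$ exists because the left side is continuous on $[s,\infty)$, starts at $v(s)$ and tends to $0$. Let signal $1$ mean ``pass'' and signal $2$ mean ``fail''. Action $a$ passes with probability $q$, and every other action $i\ge1$ passes with probability $p$, where
\[
0\ \le\ p:=\frac{c_1+y}{v(z)}\ <\ q:=\frac{c_a+y}{v(z)}=\frac sz\ \le\ 1 .
\]
Under the contract $t_*:=(z,0)$, action $a$ yields the profile $(x,y)$. Any other $i\ge1$ gives the agent $y+c_1-c_i\le y$, and the default action gives him $0\le y$. So $t_*$ supports $a$.

\emph{Optimality.} Cheap actions give the principal at most $L\le x$. Suppose that a contract $t$ supports a costly action. That action is $a$, since any other costly action is paid exactly as action $1$ is and costs more. As the agent weakly prefers $a$ to $1$,
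\begin{equation}\label{eq:ic}
(q-p)\bigl(v(t^1)-v(t^2)\bigr)\ \ge\ c_a-c_1\ =\ (q-p)\,v(z).
\end{equation}
Since $t^2\ge0$, this gives $t^1\ge z$. Thus $t$ pays at least as much as $t_*$ after each signal, and leaves the principal at most $x$. Hence $(t_*,a)$ is an equilibrium.

Statement (i) follows by taking the union over $a$. For (ii) with $a\ge1$, some $y\ge0$ satisfies $(r_a-s,y)\in F_a$ exactly when $s\ge v^{-1}(c_a)$, and $x\ge L$ reads $s\le r_a-L$. For $a=0$, both sides of (ii) say that $s=0$ and $r_0=L$. Finally, the interval in (ii) is non-empty exactly when $w_a\ge L$, which is~(iii).
\end{proof}

It is also observed in~\cite{btxz} that the test can be \emph{monotone}, meaning that an action of higher cost never passes with a lower probability. To obtain this, raise the passing probability to $q$ for every $i$ with $c_i>c_a$. Under any contract these actions are then strictly worse for the agent than $a$, so the proof still applies.

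Equation~\eqref{eq:z} is the only step that is not explicit, and it cannot be avoided with two signals when $y>0$. Indeed, if both transfers of an equilibrium contract were positive, the principal could lower $v(t^1)$ and $v(t^2)$ by the same small amount and still support $a$. So the contract pays either $0$ or a single bonus $z$. The bonus must have probability $s/z$, and the agent's utility is then $y$ exactly when~\eqref{eq:z} holds.

\section{General Concave Utilities and Uniqueness}\label{sec:ext}
The two risk attitudes above omit utilities such as $v(z)=z+\sqrt z$. To include them, let $G_0:=F_0$. For $a\ge1$, let $G_a$ consist of the profiles $(r_a-\E[T],\,\E[v(T)]-c_a)$, where $T$ ranges over non-negative random transfers with finitely many values. These are the profiles available at $a$ if incentives are ignored.

\begin{proposition}
Let $v$ be as in Section~\ref{sec:model}, with no condition on its growth. A profile $(x,y)$ is implementable with action $a$ if and only if $(x,y)\in G_a$, $x\ge L$ and $y\ge0$. Two signals always suffice.
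\end{proposition}

\begin{proof}
Every profile occurring at $a$ lies in $G_a$. For $a\ge1$, let $T$ generate $(x,y)\in G_a$, and put $s:=\E[T]$. Jensen's inequality gives $c_a+y\le v(s)$, so~\eqref{eq:cap} holds for $G_a$. To repeat the proof of Theorem~\ref{thm:main}, it remains to solve~\eqref{eq:z} when $s>0$. Let $M\ge s$ be the largest value of $T$. Concavity and $v(0)=0$ give $v(T)\ge Tv(M)/M$, so
\[
\frac sM\,v(M)\ \le\ c_a+y\ \le\ v(s).
\]
By continuity, \eqref{eq:z} has a solution in $[s,M]$.
\end{proof}

Implementability asks only for \emph{some} equilibrium with the given profile. When $x=L$ and $y>0$, one cannot ask for more, because a flat contract is then also optimal and yields $(L,0)$. Above the threshold, the signal-by-signal comparison gives uniqueness.

\begin{proposition}
Suppose that $(x,y)$ is implementable with action $a$ and that $x>L$. Under the test constructed above, every equilibrium has action $a$ and profile $(x,y)$.
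\end{proposition}

\begin{proof}
Every equilibrium gives the principal $x>L$, so its action is costly and therefore equals $a$. Its contract pays at least as much as $t_*$ after each signal and has the same expected transfer. The two contracts thus agree on every signal that $a$ can produce, and the agent gets $y$.
\end{proof}

\section{Additional Related Literature}\label{sec:related}
\textbf{Closely related works.} Theorems~\ref{thm:main} and~\ref{thm:noll} are due to Babichenko et al.~\cite{btxz}, and we know of no other proof of the full characterization. Lin and Zhang~\cite{lz} take it as their starting point, optimize social objectives over the implementable set, and give binary signals for the optima. Mahzoon, Shourideh and Zetlin-Jones~\cite{msz} let a risk-neutral agent garble a given performance measure. Using the geometry of likelihood ratios, they show that binary signals suffice. They also explain how the agent raises his rent by making the good signal more likely after actions he does not take, which is the role of $p$ here. In Garrett et al.~\cite{ggss}, the agent designs the production technology itself.

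\textbf{The principal-agent problem.} Inequality~\eqref{eq:ic} is the usual incentive constraint for two effort levels and two outcomes; see~\cite[Chapter~4]{lm}. Measuring transfers in units of the agent's utility, and asking what it costs to support each action, follow Grossman and Hart~\cite{gh}. So does the uniform shift of utilities used at the end of Section~\ref{sec:main} and in the appendix. Binary signals also appear in Demougin and Fluet~\cite{df}, as a summary of an information system under risk neutrality, and in the optimal monitoring policy of Georgiadis and Szentes~\cite{gs}.

\textbf{Information design.} The question studied in~\cite{btxz} is modeled on that of Bergemann, Brooks and Morris~\cite{bbm}, who find all divisions of surplus that can result from a monopolist's information about buyers.

\section{Conclusions and Future Work}\label{sec:con}
The threshold characterization rests on two facts. Any feasible combination of expected pay and expected utility can be delivered by a lottery between zero and one bonus. A test that makes the agent indifferent between the target and minimal effort then turns that bonus into a lower bound for every contract supporting the target.

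The argument needs the freedom to make all competing actions look alike. A regulator who can only garble a given noisy signal generally lacks this freedom. It would be interesting to know which underlying signals still admit a signal-by-signal comparison, since this could extend the risk-neutral analysis of~\cite{msz} to risk-averse agents.

\appendix
\section{Dropping Limited Liability}\label{ap:noll}
Now let transfers be arbitrary real numbers, and let $v$ be concave and strictly increasing on all of $\mathbb{R}$, with $v(0)=0$. The agent is again risk-neutral or risk-averse, and $F_a$, $w_a$ and $L$ are unchanged. The proof in~\cite{btxz} deforms an optimal contract continuously until its transfers are non-negative. We compare $v$ with a straight line instead.

\begin{theorem}[{\cite[Theorem A.1]{btxz}}]\label{thm:noll}
Without limited liability, a profile $(x,y)$ is implementable with action $a$ if and only if $(x,y)\in F_a$, $x\ge L$ and $y=0$. Two signals always suffice. In particular, $a$ is implementable if and only if $w_a\ge L$. For such an action, the attainable expected transfers $s$ and principal's utilities $x$ are:
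\begin{itemize}
\item $s=c_a$ and $x=w_a$, for a risk-neutral agent;
\item $s\in[v^{-1}(c_a),\,r_a-L]$ and $x=r_a-s\in[L,w_a]$, for a risk-averse agent.
\end{itemize}
\end{theorem}

\begin{proof}
The treatment of cheap actions in Theorem~\ref{thm:main} did not use limited liability. So an equilibrium $(t,a)$ still has $x\ge L$ and $y\ge0$. Its profile lies in $F_a$, since for $a\ge1$ Jensen's inequality gives $v(t_a)\ge c_a+y\ge0$, and hence $t_a\ge0$. If $y>0$, replace each $t^j$ by the smaller transfer $v^{-1}(v(t^j)-y)$. This is well defined, because a concave, strictly increasing function on $\mathbb{R}$ is continuous and unbounded below. Every non-default action loses exactly $y$, so the new contract supports $a$ more cheaply, a contradiction. Thus $y=0$.

For sufficiency, repeat the proof of Theorem~\ref{thm:main} with $y=0$. Limited liability entered only after~\eqref{eq:ic}, so it remains to consider a contract $t$ with $t^2<0$ that supports $a$. The agent weakly prefers $a$ to the default action, so
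\[
q\,v(t^1)+(1-q)\,v(t^2)\ \ge\ c_a\ =\ q\,v(z).
\]
As $v(t^2)<0$, this forces $t^1\ge z$. Both transfers therefore lie outside the interval $(0,z)$. Outside this interval, the concave function $v$ is at most the line $\tau\mapsto\tau\,v(z)/z$, which meets it at $0$ and $z$. Hence $t_a\,v(z)/z\ge q\,v(z)$, that is, $t_a\ge qz=s$, and the principal gets at most $x$. The remaining assertions follow by setting $y=0$ in the definition of $F_a$.
\end{proof}

\end{document}
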